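\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\diam}{diam}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{H\"older Spaces Isomorphic to $\ell_\infty$ and Random Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the separable metric spaces on which the space of $\alpha$-H\"older functions, $0<\alpha<1$, is isomorphic to $\ell_\infty$, and the compact ones on which the little H\"older space is isomorphic to $c_0$. Either isomorphism holds exactly when the Lipschitz free space $\F(\M,\rho^\alpha)$ is isomorphic to $\ell_1$, and exactly when the finite subsets of the infinite space $(\M,\rho^\alpha)$ embed into random ultrametrics with bounded distortion. The least such distortion equals the projection constant of the H\"older space up to a factor depending only on $\alpha$. We deduce that the admissible exponents form an open interval which is either empty or contains $(0,1/2)$. We also extend Kalton's theorem on compact convex sets to all Banach spaces and all exponents.
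\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Lipschitz free space} $\F(\M,\rho)$ over a pointed metric space is the canonical predual of the space $\Lip_0(\M,\rho)$ of real Lipschitz functions that vanish at the base point. For $0<\alpha<1$, the \emph{snowflake} $\rho^\alpha$ is again a metric, and $\Lip_0(\M,\rho^\alpha)$ consists of the $\alpha$-H\"older functions. The functions $f$ with $|f(x)-f(y)|=o(\rho(x,y)^\alpha)$ uniformly as $\rho(x,y)\to0$ form the \emph{little H\"older space} $\lip_0(\M,\rho^\alpha)$.

Ciesielski~\cite{Ciesielski} showed in 1960 that the H\"older space on $[0,1]$ is isomorphic to $\ell_\infty$ and the little H\"older space to $c_0$. This was later extended to infinite compact subsets of $\mathbb R^d$, see~\cite{BFT} and~\cite[Chapter~8]{Weaver}. Weaver asked whether it holds on every infinite compact metric space, and Kalton~\cite{Kalton} proved that it fails on infinite-dimensional compact convex subsets of a Hilbert space. This left the problem of deciding on which metric spaces Ciesielski's theorem is true.

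We solve this problem in terms of random partitions. For $0<t\le1$, let $s_\M(t)$ be the least number $s$ with the following property: for every $r>0$, every finite subset of $\M$ has a random partition into sets of diameter at most $r$ which separates any given two points at distance at most $tr$ with probability at most $s$.

\begin{introthm}[{cf.~Theorem~\ref{thm:main}}]\label{intro:1}
Let $(\M,\rho)$ be an infinite separable metric space and $0<\alpha<1$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\F(\M,\rho^\alpha)\simeq\ell_1$.
\item $\Lip_0(\M,\rho^\alpha)\simeq\ell_\infty$.
\item There is $D<\infty$ such that every finite subset of $\M$ carries a random ultrametric $\upsilon$ with $\upsilon\ge\rho^\alpha$ and $\EE\upsilon\le D\rho^\alpha$.
\item $s_\M(t)=o(t^\alpha)$ as $t\to0$.
\end{enumerate}
For compact $\M$, they are also equivalent to $\lip_0(\M,\rho^\alpha)\simeq c_0$.
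\end{introthm}

Earlier work gives sufficient conditions. Albiac, Ansorena, C\'uth, and Doucha~\cite{AACD} proved (i) for doubling spaces, and B\'ima~\cite{Bima} extended their result to Lipschitz free $p$-spaces. The closest result to ours is due to Gartland~\cite{Gartland}, who proved (i) for compact spaces of finite Nagata dimension by embedding their snowflakes into random ultrametrics. The passage from random trees to $\ell_1$ goes back to Charikar~\cite{Charikar}, see also~\cite{BMSZ,MPV}. Thus the implication (iii)$\Rightarrow$(i) is essentially known. The new point is the converse: an arbitrary linear isomorphism with $\ell_\infty$ yields random ultrametrics, with distortion linear in the isomorphism constant (Theorem~\ref{thm:constant}).

Our starting point is the argument of~\cite{Bima}. There, a point evaluation is expanded into differences of consecutive dyadic interpolations. The expansion is controlled by two geometric series, with ratios $2^{-\alpha}$ and $2^{\alpha-1}$ when $p=1$, which account for the scales below and above the length of a molecule. We run this argument backwards. Given \emph{any} bounded linear expansion into molecules, we read off a partition of unity at each dyadic scale, and the same two series show that each molecule contributes a bounded amount over all the scales together.

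The difficulty is that the coefficients of a point $x$ are controlled only relative to a reference point near $x$, and no coherent choice of reference points is available in advance. We choose them at random, one in each block of the partition constructed at the preceding scale. The errors made at different scales then add up instead of multiplying.

The characterization also describes the dependence on the exponent.

\begin{introthm}[{cf.~Theorem~\ref{thm:exponents}}]\label{intro:2}
For every infinite separable metric space $(\M,\rho)$ there is $\beta(\M)\in\{0\}\cup[1/2,\infty]$ such that, for $0<\alpha<1$,
\[ \F(\M,\rho^\alpha)\simeq\ell_1 \quad\Longleftrightarrow\quad \alpha<\beta(\M). \]
We have $\beta(\M)>0$ if and only if $s_\M(t)<1$ for some $t$. If $\Lip_0(\M,\rho)\simeq\ell_\infty$, then $\beta(\M)\ge1$.
\end{introthm}

We do not know whether $\beta(\M)$ can lie in $[1/2,1)$. For $\alpha=1$ we obtain a necessary condition, but no characterization.

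Kalton~\cite[Section~8]{Kalton} proved that the little H\"older space on an infinite-dimensional compact convex set is not isomorphic to $c_0$ if $\alpha\le1/2$ or if the ambient space has nontrivial type. Corollary~\ref{cor:convex} removes both restrictions. In Corollary~\ref{cor:cube} we show that the projection constant of $\Lip_0([0,1]^d,|\cdot|_1^\alpha)$ has order $d^\alpha$. The estimates recorded in~\cite{Bima} for the Banach--Mazur distance of its predual from $\ell_1$ are an upper bound exponential in $d\log d$ and Kalton's lower bound, which is $d^{\alpha\min\{1/2,\,1-\alpha\}}$ up to a logarithm.

\smallskip
Section~\ref{sec:preliminaries} contains the definitions and the known results that we use. Section~\ref{sec:constant} compares the projection constant with the distortion of random ultrametrics. Theorems~\ref{intro:1} and~\ref{intro:2} and the applications are proved in Section~\ref{sec:geometry}.

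\section{Preliminaries}\label{sec:preliminaries}

\subsection{Lipschitz Free Spaces and Injectivity}

Scalars are real, and metric spaces are pointed and have at least two points. We write $\delta(x)$ for the evaluation functional at $x$. The space $\F(\M,\rho)$ is the closed span of these functionals in $\Lip_0(\M,\rho)^*$. The map $\delta$ is an isometry, and $\F(\M,\rho)^*=\Lip_0(\M,\rho)$. An $L$-Lipschitz map from $\M$ into a Banach space which vanishes at the base point has the form $S\circ\delta$ for a unique bounded operator $S$, and $\|S\|\le L$. We refer to~\cite{Weaver} for these facts.

The \emph{projection constant} $\lambda(X)$ of a Banach space $X$ is the infimum of all $\lambda$ such that $X$ is the range of a projection of norm at most $\lambda$ in every Banach space containing it isometrically. We call $X$ \emph{injective} if $\lambda(X)<\infty$. If the identity of $X$ factors as $TS$ through a space $\ell_\infty(\Gamma)$, then $\lambda(X)\le\|T\|\|S\|$ by the Hahn--Banach theorem.

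\begin{fact}[\cite{Pelczynski}]\label{fact:pel}
Every infinite-dimensional complemented subspace of $\ell_1$ is isomorphic to $\ell_1$.
\end{fact}

\begin{fact}[{cf.~\cite{Kalton}}]\label{fact:little}
Let $(\M,\rho)$ be compact and $0<\alpha<1$. Then $\lip_0(\M,\rho^\alpha)\simeq c_0$ if and only if $\F(\M,\rho^\alpha)\simeq\ell_1$.
\end{fact}

Indeed, the dual of $\lip_0(\M,\rho^\alpha)$ is $\F(\M,\rho^\alpha)$, see~\cite[Chapter~4]{Weaver}, and $\lip_0(\M,\rho^\alpha)$ embeds into $c_0$ by~\cite[Theorem~6.6]{Kalton}. A space whose dual is isomorphic to $\ell_1$ is an $\mathcal L_\infty$-space, and every infinite-dimensional $\mathcal L_\infty$-subspace of $c_0$ is isomorphic to $c_0$ by~\cite{JZ}.

\subsection{Random Partitions}

A partition is \emph{$r$-bounded} if its blocks have diameter at most $r$. It \emph{separates} two points if they lie in different blocks. Our random partitions and random ultrametrics are defined on finite sets and take finitely many values. The following notions are variants of those of Bartal~\cite{Bartal}; see~\cite{LeeNaor} for their use in Lipschitz extension.

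\begin{defn}
Let $(\M,\rho)$ be a metric space.
\begin{enumerate}[label=(\roman*)]
\item For $0<t\le1$, we denote by $s_\M(t)$ the least $s\ge0$ such that, for every $r>0$, every finite $A\subseteq\M$ has a random $r$-bounded partition which separates each pair $x,y\in A$ with $\rho(x,y)\le tr$ with probability at most $s$.
\item For $\alpha>0$, we denote by $U_\alpha(\M)$ the infimum of all $D$ such that every finite $A\subseteq\M$ carries a random ultrametric $\upsilon$ satisfying
\[ \upsilon(x,y)\ge\rho(x,y)^\alpha,\qquad \EE\,\upsilon(x,y)\le D\rho(x,y)^\alpha,\qquad x,y\in A. \]
\end{enumerate}
\end{defn}

The least $s$ exists because the laws of random $r$-bounded partitions of a finite set form a compact simplex. The function $s_\M$ is nondecreasing and bounded by one.

For $0<\alpha<1$, we put
\[ c(\alpha)=\frac1{1-2^{-\alpha}}+\frac1{1-2^{\alpha-1}}. \]
If $r_k=2^{-k}r_0>0$ and $\ell>0$, then summing separately over $r_k\le\ell$ and $r_k>\ell$ gives
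\begin{equation}\label{eq:series}
\sum_{k\in\mathbb Z} r_k^\alpha\min\{1,\ell/r_k\}\le c(\alpha)\ell^\alpha .
\end{equation}

\subsection{A Sampling Construction}

We pass from partitions of unity to random partitions by the correlated sampling of Kleinberg and Tardos.

\begin{lemma}[{cf.~\cite{KT}}]\label{lemma:sampling}
Let $B$, $I$ be finite sets and $b>0$. Suppose that $\varphi:B\to[0,\infty)^I$ satisfies $|\varphi(x)|_1\ge b$ for all $x\in B$. There is a random map $\iota:B\to I$ such that $\varphi_{\iota(x)}(x)>0$ and
\[ \PP(\iota(x)\ne\iota(y))\le |\varphi(x)-\varphi(y)|_1/b,\qquad x,y\in B. \]
\end{lemma}

\begin{proof}
Let $H=\max_{i,x}\varphi_i(x)$ and take an independent sequence of uniformly distributed points of $I\times[0,H]$. Let $\iota(x)$ be the first coordinate of the earliest point that falls into $G_x=\{(i,h):h<\varphi_i(x)\}$. If the earliest point in $G_x\cup G_y$ belongs to $G_x\cap G_y$, then $\iota(x)=\iota(y)$. The opposite event has probability $|G_x\triangle G_y|/|G_x\cup G_y|\le|\varphi(x)-\varphi(y)|_1/b$.
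\end{proof}

\section{The Projection Constant of \texorpdfstring{$\Lip_0(\M,\rho^\alpha)$}{a H\"older Space}}\label{sec:constant}

This section is devoted to the following estimate, whose first part is the main step of the paper.

\begin{thm}\label{thm:constant}
Let $(\M,\rho)$ be a metric space and $0<\alpha<1$. Then
\[ U_\alpha(\M)\le 304\,c(\alpha)\,\lambda(\Lip_0(\M,\rho^\alpha)). \]
Conversely, if $\M$ is separable, then $\lambda(\Lip_0(\M,\rho^\alpha))\le 8\,U_\alpha(\M)$.
\end{thm}

\subsection{From Ultrametrics to an Expansion}

We begin with the known direction, cf.~\cite{Charikar,Gartland}. We include a proof since our hypothesis concerns only finite subsets. It follows the pattern of~\cite{Bima}, with the laws of random centres in place of the coordinatewise affine coefficients.

\begin{lemma}\label{lemma:expansion}
Let $\M$ be separable, $0<\alpha\le1$, and $U_\alpha(\M)<D<\infty$. There are a countable set $\Gamma$ and operators $S:\F(\M,\rho^\alpha)\to\ell_1(\Gamma)$, $T:\ell_1(\Gamma)\to\F(\M,\rho^\alpha)$ such that $TS$ is the identity, $\|S\|\le8D$, and $\|T\|\le1$.
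\end{lemma}

\begin{proof}
Let $N=\{x_0,x_1,\dots\}$ be a dense set, listed without repetition, where $x_0$ is the base point. On $\{x_0,\dots,x_n\}$ take a random ultrametric $\upsilon\ge\rho^\alpha$ with $\EE\upsilon\le D\rho^\alpha$. For $k\in\mathbb Z$, let $z_k(x)$ be the point of least index in the ball $\{y:\upsilon(x,y)\le2^k\}$. Then $z_{k+1}=z_{k+1}\circ z_k$, and so $\rho(z_k(x),z_{k+1}(x))^\alpha\le2^{k+1}$. Moreover, $z_k(x)\ne z_k(y)$ if and only if $\upsilon(x,y)>2^k$.

Let $\Lambda_k(x)=(\Lambda_k(x;u,v))_{u,v\in N}$ be the law of $(z_k(x),z_{k+1}(x))$. We have
\begin{equation}\label{eq:Lambda}
\sum_{k\in\mathbb Z}2^k|\Lambda_k(x)-\Lambda_k(y)|_1\le2\sum_{k\in\mathbb Z}2^k\,\PP(\upsilon(x,y)>2^k)\le4D\rho(x,y)^\alpha .
\end{equation}
The probability vector $\Lambda_k(x_i)$ is supported on $\{x_0,\dots,x_i\}^2$, a finite set independent of $n$. If $N$ is infinite, we let $n\to\infty$ along a diagonal subsequence. We thus obtain probability vectors $\Lambda_k(x)$ for all $x\in N$ which satisfy~\eqref{eq:Lambda} and the same restrictions on their supports. The second marginal of $\Lambda_k(x)$ is the first marginal of $\Lambda_{k+1}(x)$, and $\Lambda_k(x_0)$ is the unit mass at $(x_0,x_0)$.

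Put $m_k(x)=\sum_{u,v}\Lambda_k(x;u,v)\delta(u)$. Then $\|m_k(x)-\delta(x)\|\le2^k$. By~\eqref{eq:Lambda} with $y=x_0$ and the finiteness of the supports, $m_k(x)\to0$ as $k\to\infty$. Consequently,
\begin{equation}\label{eq:telescope}
\delta(x)=\sum_{k\in\mathbb Z}(m_k(x)-m_{k+1}(x))=\sum_{k\in\mathbb Z}\sum_{u\ne v}\Lambda_k(x;u,v)(\delta(u)-\delta(v)).
\end{equation}

Let $\Gamma=\{(k,u,v)\in\mathbb Z\times N^2:0<\rho(u,v)^\alpha\le2^{k+1}\}$ and define $T$ by $Te_{k,u,v}=2^{-k-1}(\delta(u)-\delta(v))$. Then $\|T\|\le1$. The map
\[ x\mapsto(2^{k+1}\Lambda_k(x;u,v))_{(k,u,v)\in\Gamma} \]
vanishes at $x_0$ and, by~\eqref{eq:Lambda}, is $8D$-Lipschitz from $(N,\rho^\alpha)$ into $\ell_1(\Gamma)$. We extend it to $\M$ by continuity and let $S$ be its linearization. By~\eqref{eq:telescope}, $TS$ is the identity.
\end{proof}

\subsection{From an Expansion to Partitions}

Throughout this subsection, $0<\alpha\le1$ and $\lambda(\Lip_0(\M,\rho^\alpha))<\lambda<\infty$. In particular, $\lambda\ge1$. We first turn injectivity into a finite approximate expansion.

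\begin{lemma}\label{lemma:discrete}
Let $\mathcal H$ be a finite set of $\alpha$-H\"older functions on $\M$ and $\eta>0$. There are finitely many pairs $a_j\ne b_j$ in $\M$ and functions $g_j:\M\to\mathbb R$ such that, for all $x,y\in\M$ and $f\in\mathcal H$,
\begin{gather}
\sum_j|g_j(x)-g_j(y)|\le\lambda\rho(x,y)^\alpha,\label{eq:g}\\
\Bigl|f(x)-f(y)-\sum_j(g_j(x)-g_j(y))\frac{f(a_j)-f(b_j)}{\rho(a_j,b_j)^\alpha}\Bigr|\le\eta\rho(x,y)^\alpha.\label{eq:reproduce}
\end{gather}
\end{lemma}

\begin{proof}
After subtracting constants, we may assume $\mathcal H\subseteq\Lip_0(\M,\rho^\alpha)$. Let $\Omega=\{(a,b)\in\M^2:a\ne b\}$ and $Rf(a,b)=(f(a)-f(b))/\rho(a,b)^\alpha$. Since $R$ is an isometry into $\ell_\infty(\Omega)$, there is $P:\ell_\infty(\Omega)\to\Lip_0(\M,\rho^\alpha)$ with $\|P\|\le\lambda$ such that $PR$ is the identity.

Divide $\Omega$ into finitely many nonempty sets $E_j$ on which each $Rf$, $f\in\mathcal H$, has oscillation at most $\eta/\lambda$. Choose $(a_j,b_j)\in E_j$ and put $g_j=P\mathbf 1_{E_j}$. Every sum $\sum_j\pm g_j$ has norm at most $\lambda$, which is~\eqref{eq:g}. The function $Rf-\sum_jRf(a_j,b_j)\mathbf 1_{E_j}$ has norm at most $\eta/\lambda$, and applying $P$ to it gives~\eqref{eq:reproduce}.
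\end{proof}

The functions $g_j$ need not be concentrated near $a_j$ or $b_j$. In the next lemma, we localize them separately in each block of the preceding partition. The resulting estimate does not depend on the block.

\begin{lemma}\label{lemma:hierarchy}
Let $A\subseteq\M$ be a finite set with at least two points, $n\in\mathbb N$, $\Delta_k=2^{-k}\diam A$, and $r_k=\Delta_k/8$. There are finitely many numbers $\ell_j>0$, functions $g_j$ satisfying~\eqref{eq:g}, and successively finer random partitions $\Pi_0=\{A\},\Pi_1,\dots,\Pi_n$ of $A$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each $\Pi_k$ is $\Delta_k$-bounded.
\item For $0\le k<n$, the probability $p_k(x,y)$ that $x,y\in A$ are separated by $\Pi_{k+1}$ but not by $\Pi_k$ satisfies
\begin{equation}\label{eq:pk}
p_k(x,y)\le4\sum_j\frac{\min\{1,\ell_j/r_k\}}{\ell_j^\alpha}|g_j(x)-g_j(y)|+272\,\lambda\frac{\rho(x,y)}{\Delta_k}.
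\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $f_{x,k}=\max\{0,1-\rho(x,\cdot)/r_k\}$, where $x\in A$ and $0\le k<n$, are bounded and Lipschitz, hence $\alpha$-H\"older. We apply Lemma~\ref{lemma:discrete} to them with $\eta=\frac12(\diam A)^{-\alpha}$ and put $\ell_j=\rho(a_j,b_j)$.

Suppose that $\Pi_k$ has been constructed. We condition on it and describe how to split a block $B\in\Pi_k$. Write $r=r_k$, so that $\diam B\le8r$, and fix $o\in B$. Put
\[ \chi(t)=\max\{0,\min\{1,2-t\}\},\qquad w_j=\frac{\min\{1,\ell_j/r\}}{\ell_j^\alpha}\le r^{-\alpha}. \]
Let $I$ consist of a symbol $0$ and of all pairs $(j,z)$ with $z\in\{a_j,b_j\}$. For $x\in B$, define $\varphi(x)\in[0,\infty)^I$ by
\[ \varphi_0(x)=\chi\Bigl(\frac{\rho(x,o)}r\Bigr),\qquad \varphi_{j,z}(x)=w_j\,|g_j(x)-g_j(o)|\,\chi\Bigl(\frac{\rho(x,z)}r\Bigr). \]

We claim that $|\varphi(x)|_1\ge1/2$. If $\rho(x,o)\le r$, then $\varphi_0(x)=1$. Otherwise $f=f_{x,k}$ satisfies $f(x)-f(o)=1$. The difference $|f(a_j)-f(b_j)|$ is at most $\min\{1,\ell_j/r\}$. It vanishes unless some $z\in\{a_j,b_j\}$ has $\rho(x,z)<r$, and for such $z$ we have $\chi(\rho(x,z)/r)=1$. Thus~\eqref{eq:reproduce} yields
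\[ \frac12\le\sum_j|g_j(x)-g_j(o)|\frac{|f(a_j)-f(b_j)|}{\ell_j^\alpha}\le\sum_{j,z}\varphi_{j,z}(x), \]
as claimed.

Next, let $x,y\in B$. Since $\chi$ is $1$-Lipschitz with values in $[0,1]$,
\[ |\varphi_{j,z}(x)-\varphi_{j,z}(y)|\le w_j|g_j(x)-g_j(y)|+w_j|g_j(y)-g_j(o)|\frac{\rho(x,y)}r. \]
As $o$ and $y$ belong to the same block,~\eqref{eq:g} gives
\[ \sum_jw_j|g_j(y)-g_j(o)|\le r^{-\alpha}\lambda(8r)^\alpha\le8\lambda. \]
Each $j$ occurs in two elements of $I$, and $\varphi_0$ is $1/r$-Lipschitz. Therefore,
\[ |\varphi(x)-\varphi(y)|_1\le2\sum_jw_j|g_j(x)-g_j(y)|+17\lambda\frac{\rho(x,y)}r. \]

Apply Lemma~\ref{lemma:sampling} with $b=1/2$ and split $B$ into the nonempty fibres of $\iota$. Each coordinate of $\varphi$ vanishes outside a ball of radius $2r$, so the fibres have diameter at most $4r=\Delta_{k+1}$. The points $x$, $y$ are separated with conditional probability at most $2|\varphi(x)-\varphi(y)|_1$, which is bounded by the right-hand side of~\eqref{eq:pk}. Splitting every block in this way defines $\Pi_{k+1}$, and averaging over $\Pi_k$ proves~\eqref{eq:pk}.
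\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
The second inequality follows from Lemma~\ref{lemma:expansion} by taking adjoints.

For the first one, we may assume that the projection constant is finite and take $\lambda$ as above. Let $A\subseteq\M$ be finite with at least two points. Apply Lemma~\ref{lemma:hierarchy} with $n$ so large that $\Delta_n$ is smaller than every nonzero distance in $A$. For $x\ne y$, put $\upsilon(x,y)=\Delta_k^\alpha$, where $k<n$ is the last index for which $\Pi_k$ does not separate $x$ and $y$. This defines an ultrametric, and $\upsilon\ge\rho^\alpha$ because $\Pi_k$ is $\Delta_k$-bounded.

We have $\Delta_k^\alpha\le8r_k^\alpha$. Using~\eqref{eq:pk}, \eqref{eq:series}, and~\eqref{eq:g}, we obtain
\begin{align*}
\EE\,\upsilon(x,y)&=\sum_{k:\,\Delta_k\ge\rho(x,y)}\Delta_k^\alpha\,p_k(x,y)\\
&\le32\,c(\alpha)\sum_j|g_j(x)-g_j(y)|+272\,\lambda\,\rho(x,y)\sum_{k:\,\Delta_k\ge\rho(x,y)}\Delta_k^{\alpha-1}\\
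&\le304\,c(\alpha)\,\lambda\,\rho(x,y)^\alpha .
\end{align*}
It remains to let $\lambda$ decrease to the projection constant.
\end{proof}

For $\alpha=1$ the series~\eqref{eq:series} diverges, but the estimate at a single scale survives.

\begin{cor}\label{cor:one}
Every metric space satisfies $s_\M(t)\le608\,\lambda(\Lip_0(\M,\rho))\,t$.
\end{cor}

\begin{proof}
Let $A\subseteq\M$ be finite. We need only consider $0<r<\diam A$. Apply Lemma~\ref{lemma:hierarchy} with $\alpha=1$ and with the least $n$ such that $\Delta_n\le r$. By~\eqref{eq:pk} and~\eqref{eq:g}, we have $p_k(x,y)\le304\lambda\rho(x,y)/\Delta_k$. Since $\Delta_{n-1}>r$, summing over $k<n$ shows that $\Pi_n$ separates $x$ and $y$ with probability at most $608\lambda\rho(x,y)/r$.
\end{proof}

\section{On the Geometry of \texorpdfstring{$\F(\M,\rho^\alpha)$}{F(M)}, Where \texorpdfstring{$(\M,\rho)$}{M} Is Separable}\label{sec:geometry}

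\subsection{The Isomorphism \texorpdfstring{$\F(\M,\rho^\alpha)\simeq\ell_1$}{with l1}}

We prove Theorem~\ref{intro:1} with a longer list of conditions. One of them involves just a single value of $s_\M$.

\begin{thm}\label{thm:main}
Let $(\M,\rho)$ be an infinite separable metric space and $0<\alpha<1$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\F(\M,\rho^\alpha)\simeq\ell_1$.
\item $\Lip_0(\M,\rho^\alpha)\simeq\ell_\infty$.
\item $\Lip_0(\M,\rho^\alpha)$ is injective.
\item $U_\alpha(\M)<\infty$.
\item $s_\M(t)=o(t^\alpha)$ as $t\to0$.
\item $s_\M(t)<(t/4)^\alpha$ for some $t\in(0,1]$.
\item $s_\M(t)=O(t^\beta)$ for some $\beta>\alpha$.
\end{enumerate}
For compact $\M$, they are also equivalent to $\lip_0(\M,\rho^\alpha)\simeq c_0$.
\end{thm}

The remaining work is metric. We first gain a logarithm by averaging over scales. We then turn it into a power by submultiplicativity, a device familiar from the theory of type and cotype.

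\begin{lemma}\label{lemma:log}
If $\alpha>0$ and $U_\alpha(\M)<\infty$, then $s_\M(t)=O(t^\alpha/\log(1/t))$ as $t\to0$.
\end{lemma}

\begin{proof}
Let $U_\alpha(\M)<D<\infty$, $0<t\le1/8$, and $n=\lfloor\log_2(1/t)\rfloor-2$. Fix a finite set $A\subseteq\M$ and $r>0$. Put $r_k=2^ktr$, so that $r_k\le r/4$ for $1\le k\le n$.

Take random ultrametrics $\upsilon$, $\upsilon'$ on $A$ as in the definition of $U_\alpha(\M)$ with constant $D$, and a uniformly distributed $k\in\{1,\dots,n\}$, all three independent. Choose a representative of each class of the equivalence relation $\upsilon(x,y)\le r_k^\alpha$, and let $z(x)$ be the representative of the class of $x$. Then $\rho(x,z(x))\le r_k$. We put $x$ and $y$ into the same block if $\upsilon'(z(x),z(y))\le(r/2)^\alpha$. The blocks have diameter at most $r/2+2r_k\le r$.

Let $\rho(x,y)\le tr$. Then $\rho(z(x),z(y))\le3r_k$, and $z(x)=z(y)$ unless $\upsilon(x,y)>r_k^\alpha$. By Markov's inequality for $\upsilon'$, the probability that $x$ and $y$ are separated is at most
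\[ \frac1n\sum_{k=1}^n\PP(\upsilon(x,y)>r_k^\alpha)\,D\Bigl(\frac{6r_k}r\Bigr)^\alpha\le\frac{6^\alpha D}{nr^\alpha}\cdot\frac{\EE\,\upsilon(x,y)}{1-2^{-\alpha}}\le\frac{6^\alpha D^2}{1-2^{-\alpha}}\cdot\frac{t^\alpha}n. \qedhere \]
\end{proof}

\begin{lemma}\label{lemma:power}
Let $\alpha>0$ and suppose that $s_\M(t_0)<(t_0/4)^\alpha$ for some $t_0\in(0,1]$. Then $U_\alpha(\M)<\infty$, and $s_\M(t)=O(t^\beta)$ for some $\beta>\alpha$.
\end{lemma}

\begin{proof}
Put $q=t_0/4$ and choose $\beta>\alpha$ with $s_\M(t_0)\le q^\beta$. Fix a finite set $A\subseteq\M$ and $r>0$. Let $r_k=q^{-k}r/3$, and choose $k_0<0$ such that $r_{k_0}$ is smaller than every nonzero distance in $A$.

For $k>k_0$, take independent random $r_k$-bounded partitions of $A$ which separate each pair at distance at most $t_0r_k=4r_{k-1}$ with probability at most $q^\beta$. We use the trivial partition when $r_k\ge\diam A$. Let $z_k:A\to A$ send each block of the $k$-th partition to one of its points. Let $h_{k_0}$ be the identity and $h_k=z_k\circ h_{k-1}$. As $q\le1/4$, we have $\rho(x,h_k(x))\le4r_k/3$. In particular, the fibres of $h_k$ have diameter at most $3r_k$.

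Suppose that $0<\rho(x,y)\le r_m$, so that $m>k_0$. For $k>m$,
\[ \rho(h_{k-1}(x),h_{k-1}(y))\le r_m+\tfrac83r_{k-1}\le4r_{k-1}. \]
By independence and induction,
\begin{equation}\label{eq:decay}
\PP(h_k(x)\ne h_k(y))\le q^{\beta(k-m)},\qquad k\ge m.
\end{equation}
The fibres of $h_0$ form an $r$-bounded partition, so~\eqref{eq:decay} gives $s_\M(q^j/3)\le q^{\beta j}$ for all $j\in\mathbb N$. Since $s_\M$ is nondecreasing, $s_\M(t)=O(t^\beta)$.

Finally, for $x\ne y$ put $\upsilon(x,y)=(3r_k)^\alpha$, where $k$ is the least index with $h_k(x)=h_k(y)$. This defines an ultrametric with $\upsilon\ge\rho^\alpha$. Let $m$ be the least index with $\rho(x,y)\le r_m$. Then $r_m<\rho(x,y)/q$, and~\eqref{eq:decay} gives
\[ \EE\,\upsilon(x,y)\le(3r_m)^\alpha+\sum_{k>m}(3r_k)^\alpha q^{\beta(k-1-m)}\le\Bigl(\frac3q\Bigr)^\alpha\Bigl(1+\frac1{q^\alpha-q^\beta}\Bigr)\rho(x,y)^\alpha. \qedhere \]
\end{proof}

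\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear, and (iii)$\Rightarrow$(iv) is Theorem~\ref{thm:constant}. Under (iv), Lemma~\ref{lemma:expansion} shows that $\F(\M,\rho^\alpha)$ is isomorphic to a complemented subspace of $\ell_1$. It is infinite-dimensional since $\M$ is infinite, so (i) follows from Fact~\ref{fact:pel}.

Lemma~\ref{lemma:log} gives (iv)$\Rightarrow$(v). Clearly (vii)$\Rightarrow$(v)$\Rightarrow$(vi), and (vi) implies both (iv) and (vii) by Lemma~\ref{lemma:power}. The last assertion is Fact~\ref{fact:little}.
\end{proof}

These conditions pass to infinite subsets of $\M$, since (iv) does. The two lemmas also show that random ultrametrics cannot describe any spaces other than snowflakes.

\begin{cor}
A separable metric space $(\M,\rho)$ satisfies $U_1(\M)<\infty$ if and only if $\Lip_0(\M,\rho)$ is injective and $\rho$ is bi-Lipschitz equivalent to $\sigma^\alpha$ for some metric $\sigma$ and some $0<\alpha<1$.
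\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:constant} applied to $(\M,\sigma)$. Conversely, let $U_1(\M)<\infty$. Injectivity follows from Lemma~\ref{lemma:expansion}. By Lemmas~\ref{lemma:log} and~\ref{lemma:power}, $s_\M(t)=O(t^\beta)$ for some $\beta>1$. For $1<\gamma<\beta$, Lemma~\ref{lemma:power} then gives $U_\gamma(\M)<\infty$.

Let $\sigma(x,y)$ be the infimum of $\sum_i\rho(x_{i-1},x_i)^\gamma$ over all finite chains from $x$ to $y$. The expectation of a random ultrametric satisfies the triangle inequality, so $\sigma\le\rho^\gamma\le U_\gamma(\M)\sigma$. We take $\alpha=1/\gamma$.
\end{proof}

\subsection{The Range of Exponents}

We define
\[ \beta(\M)=\sup\{\beta\ge0:s_\M(t)=O(t^\beta)\}. \]

\begin{thm}\label{thm:exponents}
Let $(\M,\rho)$ be an infinite separable metric space.
\begin{enumerate}[label=(\roman*)]
\item For $0<\alpha<1$, we have $\F(\M,\rho^\alpha)\simeq\ell_1$ if and only if $\alpha<\beta(\M)$.
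\item If $s_\M(t)<1$ for some $t$, then $\beta(\M)\ge1/2$. Otherwise $\beta(\M)=0$.
\item If $\Lip_0(\M,\rho)$ is injective, then $\beta(\M)\ge1$.
\end{enumerate}
\end{thm}

The gap in (ii) comes from the proof of Cheeger's inequality. We use it to pass from a set to which a random walk often returns to a nearby set with small boundary, an idea known from the study of small-set expansion, cf.~\cite{ABS}.

\begin{lemma}\label{lemma:cheeger}
If $s_\M(t_0)<1$ for some $t_0\in(0,1]$, then $s_\M(t)=O(\sqrt t)$.
\end{lemma}

\begin{proof}
Write $1-s_\M(t_0)=e^{-L}$. For $0<t\le t_0/6$, put $n=\lfloor t_0/(6t)\rfloor$ and $h=\sqrt{2L/n}$. We show that $s_\M(t)\le2h$.

Fix a finite set $A\subseteq\M$ and $r>0$. Let $w$ be a symmetric probability measure on the pairs $(x,y)\in A^2$ with $0<\rho(x,y)\le tr$; if there are no such pairs, there is nothing to prove. By the minimax theorem for finite games, it suffices to find an $r$-bounded partition whose separated pairs have $w$-measure at most $2h$.

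We claim that every nonempty $B\subseteq A$ contains a nonempty set $S$ with
\begin{equation}\label{eq:smallboundary}
\diam S\le r,\qquad w(S\times(B\setminus S))\le h\,w(S\times B).
\end{equation}
Granting this, we start with $B=A$ and remove such sets one after another. The pairs separated by the resulting partition have measure at most $2h\sum_Sw(S\times A)=2h$.

To prove the claim, put $m(x)=w(\{x\}\times B)$ for $x\in B$. If $m(x)=0$ for some $x$, take $S=\{x\}$. Otherwise consider the Markov operator
\[ Kf(x)=\frac12f(x)+\frac1{2m(x)}\sum_{y\in B}w(x,y)f(y), \]
which is self-adjoint on $L_2(B,m)$ with spectrum in $[0,1]$. In $2n$ steps, the associated walk moves by at most $2ntr\le t_0r/3$. Hence some random $r/3$-bounded partition of $B$ keeps the endpoints of any such walk together with probability at least $e^{-L}$. Averaging over the stationary walk, we find one $r/3$-bounded partition whose blocks $C$ satisfy
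\[ \sum_C\langle K^{2n}\mathbf 1_C,\mathbf 1_C\rangle\ge e^{-L}\sum_C\|\mathbf 1_C\|^2. \]
For some block $C$, the function $f=K^n\mathbf 1_C\ge0$ therefore satisfies $\|f\|^2\ge e^{-L}\|\mathbf 1_C\|^2$. Its support has diameter at most $r/3+2ntr\le r$.

Let $\nu$ be the spectral measure of $K$ at the unit vector $\mathbf 1_C/\|\mathbf 1_C\|$. By Jensen's inequality, $\int z^{2n+1}\,d\nu\ge(\int z^{2n}\,d\nu)^{1+1/(2n)}$. Thus $\langle Kf,f\rangle\ge e^{-L/(2n)}\|f\|^2$, and
\[ \sum_{x,y\in B}w(x,y)(f(x)-f(y))^2=4\langle f-Kf,f\rangle\le h^2\|f\|^2. \]
We also have $\sum_{x,y\in B}w(x,y)(f(x)+f(y))^2\le4\|f\|^2$. With $S_\theta=\{f^2>\theta\}$, the Cauchy--Schwarz inequality gives
\begin{align*}
2\int_0^\infty w(S_\theta\times(B\setminus S_\theta))\,d\theta&=\sum_{x,y\in B}w(x,y)|f(x)^2-f(y)^2|\\
&\le2h\|f\|^2=2h\int_0^\infty w(S_\theta\times B)\,d\theta .
\end{align*}
Some nonempty $S_\theta$ therefore satisfies~\eqref{eq:smallboundary}.
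\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
Part (i) is the equivalence of (i) and (vii) in Theorem~\ref{thm:main}. Part (ii) follows from Lemma~\ref{lemma:cheeger}, and part (iii) from Corollary~\ref{cor:one}.
\end{proof}

\subsection{Cubes and Convex Sets}

Our lower bounds use a standard property of the discrete cube $\{0,1\}^d$. Its \emph{edges} are the pairs of points at $\ell_1$ distance one.

\begin{lemma}\label{lemma:cube}
Every $d/4$-bounded partition of $(\{0,1\}^d,|\cdot|_1)$ separates at least half of the edges.
\end{lemma}

\begin{proof}
Let $S$ be a nonempty set of diameter at most $d/4$. Fix $x\in S$, and let $y\in S$ be farthest from $x$. Every neighbour of $y$ in $S$ is closer to $x$ than $y$ is, so there are at most $|x-y|_1\le d/4$ of them. Removing $y$ and arguing by induction, we see that $S$ contains at most $d|S|/4$ edges. The blocks of the partition thus contain at most $d2^{d-2}$ of the $d2^{d-1}$ edges.
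\end{proof}

\begin{cor}\label{cor:cube}
For $d\in\mathbb N$ and $0<\alpha<1$,
\[ \frac{(d/4)^\alpha}{608\,c(\alpha)}\le\lambda\bigl(\Lip_0([0,1]^d,|\cdot|_1^\alpha)\bigr)\le16\,c(\alpha)\,d^\alpha . \]
The lower bound also holds for the Banach--Mazur distance between $\F([0,1]^d,|\cdot|_1^\alpha)$ and $\ell_1$.
\end{cor}

\begin{proof}
Let $\upsilon\ge|\cdot|_1^\alpha$ be an ultrametric on $\{0,1\}^d$. The classes of the relation $\upsilon(x,y)\le(d/4)^\alpha$ form a $d/4$-bounded partition. By Lemma~\ref{lemma:cube}, the average of $\upsilon$ over the edges is at least $\frac12(d/4)^\alpha$. Hence $U_\alpha([0,1]^d)\ge\frac12(d/4)^\alpha$.

For the upper bound, we use the usual randomly shifted grids. Let $A\subseteq\mathbb R^d$ be finite. For each $k\in\mathbb Z$ with $2^k<\diam A$, take a uniformly shifted grid of half-open cubes of side $2^k/d$. It is $2^k$-bounded and separates $x$, $y$ with probability at most $\min\{1,d|x-y|_1/2^k\}$. For $x\ne y$, put $\upsilon(x,y)=2^{(k+1)\alpha}$, where $k$ is the largest index whose grid separates them. This defines an ultrametric with $\upsilon\ge|\cdot|_1^\alpha$, and~\eqref{eq:series} gives $\EE\,\upsilon(x,y)\le2c(\alpha)d^\alpha|x-y|_1^\alpha$. Therefore,
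\begin{equation}\label{eq:Rd}
U_\alpha(\mathbb R^d,|\cdot|_1)\le2c(\alpha)d^\alpha.
\end{equation}
Both inequalities now follow from Theorem~\ref{thm:constant}. The last assertion holds because $\lambda(X^*)$ is at most the Banach--Mazur distance between $X$ and $\ell_1$.
\end{proof}

The next result completes Kalton's theorem on convex sets. For a different obstruction coming from the discrete cube, namely to embedding transportation cost metrics into $L_1$, see Khot and Naor~\cite{KhotNaor}.

\begin{cor}\label{cor:convex}
Let $K$ be a convex subset of a normed space with at least two points, and let $0<\alpha<1$. Then $\Lip_0(K,\|\cdot\|^\alpha)$ is injective if and only if $K$ is finite-dimensional. If $K$ is compact, then $\lip_0(K,\|\cdot\|^\alpha)\simeq c_0$ if and only if $K$ is finite-dimensional.
\end{cor}

\begin{proof}
If $K$ is finite-dimensional, we apply~\eqref{eq:Rd} and Theorem~\ref{thm:main}.

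Let $K$ be infinite-dimensional and $d\ge16$. By Dvoretzky's theorem, the span of $K-K$ has a $d$-dimensional subspace $E$ which is $2$-isomorphic to a Euclidean space. A translate of $E$ lies in the affine hull of finitely many points of $K$. The convex hull of these points has nonempty relative interior, so $K$ contains a translate of a ball of $E$. Hence there are $a>0$ and $\psi:\{0,1\}^d\to K$ with
\[ a|x-y|_1^{1/2}\le\|\psi(x)-\psi(y)\|\le2a|x-y|_1^{1/2}. \]
Taking $r=a\sqrt d/2$, we deduce from Lemma~\ref{lemma:cube} that $s_K(4/\sqrt d)\ge1/2$. As $d$ is arbitrary, $U_\alpha(K)=\infty$ by Lemma~\ref{lemma:log}. Theorem~\ref{thm:constant} and Fact~\ref{fact:little} finish the proof.
\end{proof}

We close by showing that the conditions of Theorem~\ref{thm:main} put no restriction on the topology of a compact space.

\begin{example}
Every infinite compact metrizable space has a compatible metric $\rho$ such that $\lip_0(\M,\rho^\alpha)\simeq c_0$ for all $0<\alpha<1$.

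Start with a compatible metric $\sigma$ of diameter at most one. Given $r>0$, cover $\M$ by finitely many $\sigma$-balls with centres $z_i$ and radius $r/4$. Apply Lemma~\ref{lemma:sampling} to $\varphi_i(x)=\max\{0,2-4\sigma(x,z_i)/r\}$. We obtain $L(r)<\infty$ and, on every finite subset, a random partition into sets of $\sigma$-diameter at most $r$ which separates $x$, $y$ with probability at most $L(r)\sigma(x,y)$.

Choose $r_0=1$ and $0<r_j\le r_{j-1}/4$ such that $L(r_k)r_j\le2^{-j}$ whenever $k<j$. The piecewise affine function $\omega$ with $\omega(r_j)=2^{-j}$ and $\omega(0)=0$ is continuous, increasing, and concave. So $\rho=\omega\circ\sigma$ is a compatible metric of diameter at most one.

Let $0<r<1$ and $0<t<1/4$. Choose $k$, $j$ with $2^{-k}\le r<2^{-k+1}$ and $2^{-j-1}<tr\le2^{-j}$; then $j>k$. The partition associated with $r_k$ is $r$-bounded for $\rho$. It separates a pair with $\rho(x,y)\le tr$ with probability at most $L(r_k)r_j\le2^{-j}\le2t$. For $r\ge1$, we use the trivial partition. Thus $s_{(\M,\rho)}(t)\le2t$ for $t<1/4$, and Theorem~\ref{thm:main} applies.

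The Nagata dimension is at least the topological dimension~\cite{LS}. Taking the Hilbert cube for $\M$, we see that finite Nagata dimension, the hypothesis of the theorem of~\cite{Gartland} quoted in the introduction, is not necessary.
\end{example}

\end{document}
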